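\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\bC}{\mathbf C}
\newcommand{\bB}{\mathbf B}
\newcommand{\cA}{\mathcal A}
\newcommand{\cL}{\mathcal L}
\newcommand{\cF}{\mathcal F}
\newcommand{\cD}{\mathcal D}
\newcommand{\cR}{\mathcal R}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\p}{\partial}
\newcommand{\dd}{\mathrm d}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title[Stable-driven SDEs with critical distributional drift]{SDEs driven by multiplicative $\alpha$-stable noise with critical distributional drift}
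\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\alpha\in(1,2)$. We consider
$$\dd X_t=b(t,X_t)\dd t+\sigma(t,X_{t-})\dd L_t,$$
where $L$ is any non-degenerate symmetric $\alpha$-stable process in $\R^d$, for instance the cylindrical one, and $\sigma$ is uniformly elliptic and Lipschitz. Hao and Wu proved weak well-posedness when $b,\dv b\in L^\infty_T\bC^{-\beta}$ with $\beta<\alpha-1$. We prove it at the scaling-critical value $\beta=\alpha-1$, for drifts of any size and every initial law. Of the divergence we ask only that $\dv b\in L^\infty_T\bC^{-\kappa}$ for some $\kappa<\alpha/2$. Uniqueness holds among solutions satisfying a Krylov estimate and an energy condition. Counterexamples in every dimension $d\ge2$ show that $\beta$ cannot be increased and that the energy condition cannot be dropped. If $d\ge\alpha/(2\alpha-2)$, they also show that stability fails for every $\kappa>\alpha/2$.
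\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

We start from the Brownian equation
$$\dd X_t=b(t,X_t)\dd t+\dd W_t,\qquad b\in L^\infty_T\bC^{-\beta}:=L^\infty([0,T];\bC^{-\beta}),$$
where $\bC^s$ is the H\"older--Besov space of Section \ref{s:besov}. Under a condition on $\dv b$, it is weakly well-posed for $\beta<1$ \cite{HZ}. At and beyond the critical value $\beta=1$, the energy methods of \cite{GP,HZ} give results for initial laws with a density. For arbitrary initial laws, Chen, Hao and Zhang \cite{CHZ} recently reached $\beta=1$ up to a logarithmic correction, which supplies a small factor in the Schauder estimate.

For stable noise the critical value is $\alpha-1$. One may ask whether it can be attained exactly, without any small factor, and whether one can go beyond it. Fix $\alpha\in(1,2)$ and $T>0$, and consider
\begin{equation}\label{SDE}
\dd X_t=b(t,X_t)\dd t+\sigma(t,X_{t-})\dd L_t,\qquad t\in[0,T].
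\end{equation}
Here $L$ is a symmetric $\alpha$-stable process with L\'evy measure
$$\nu(A)=\int_0^\infty\int_{\mathbb S^{d-1}}\one_A(r\omega)\,\Sigma(\dd\omega)\frac{\dd r}{r^{1+\alpha}},$$
and $\Sigma$ is a finite symmetric measure. We assume throughout:

\smallskip\noindent
{\bf(ND)} $\int|\omega\cdot\xi|\,\Sigma(\dd\omega)>0$ for all $\xi\neq0$.

\smallskip\noindent
This allows the cylindrical process, for which $\nu$ is carried by the coordinate axes. The conditions on the measurable coefficients are as follows.

\smallskip\noindent
{\bf(H$^\sigma$)} For some $c_0>1$ and all $t,x,y,\xi$,
$$c_0^{-1}|\xi|\le|\sigma(t,x)\xi|\le c_0|\xi|,\qquad|(\sigma(t,x)-\sigma(t,y))\xi|\le c_0|x-y||\xi|.$$
{\bf(H$^b$)} For some $\kappa<\alpha/2$ and $c_1<\infty$,
$$\|b\|_{L^\infty_T\bC^{1-\alpha}}+\|\dv b\|_{L^\infty_T\bC^{-\kappa}}\le c_1.$$

\subsection{Main results}

Let $\phi$ be a smooth probability density with compact support. Put $\phi_n=n^d\phi(n\,\cdot)$ and $b_n(t)=b(t)*\phi_n$. We use the notion of solution of \cite{HW}, which goes back to \cite{BC}.

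\begin{definition}[Weak solutions]
A weak solution of \eqref{SDE} with initial law $\mu$ is a c\`adl\`ag adapted pair $(X,L)$ on a stochastic basis $(\Omega,\cF,(\cF_t),\PP)$ with the following properties. The process $L$ is an $(\cF_t)$-stable process with L\'evy measure $\nu$, $X_0$ has law $\mu$, and
$$X_t=X_0+A_t+\int_0^t\sigma(r,X_{r-})\dd L_r,\qquad A_t=\lim_{n\to\infty}\int_0^tb_n(r,X_r)\dd r\ \text{ in }L^2(\Omega).$$
\end{definition}

The process $\ell^{-1}X_{\ell^\alpha t}$ has drift $\ell^{\alpha-1}b(\ell^\alpha t,\ell x)$, whose $\bC^{-\beta}$ norm scales like $\ell^{\alpha-1-\beta}$. So $\beta=\alpha-1$ separates the subcritical and the supercritical regimes. The table places our results among the known ones.

\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{c|c|l}
\hline
$b\in L^\infty_T\bC^{-\beta}$ & Further condition & Result\\ \hline
$\beta<\frac{\alpha-1}2$ & none & well-posed \cite{CM,LZ,HW}\\
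$\beta<\frac{2(\alpha-1)}3$ & $\sigma=I$, enhanced drift & martingale problem well-posed \cite{KP}\\
$\beta<\alpha-1$ & $\dv b\in L^\infty_T\bC^{-\beta}$ & well-posed \cite{HW}\\ \hline
$\beta\le\alpha-1$ & $\dv b\in L^\infty_T\bC^{-\kappa}$, $\kappa<\frac\alpha2$ & well-posed, Theorem \ref{main}\\
$\beta>\alpha-1$ & $\dv b=0$, $\sigma=I$ & non-uniqueness, Theorem \ref{sharp}\\ \hline
\end{tabular}
\end{center}

Given $r_0>0$, let $\Omega_{s,t}$ be the event that $L$ has no jump of size greater than $r_0$ during $(s,t]$.

\begin{definition}[Krylov and energy conditions]
We consider two properties of a weak solution.

\smallskip\noindent
{\bf(K$_\theta$)} For each $p\ge2$ there is $c$ such that, for all $f\in L^\infty_TC_b$ and $0\le s<t\le T$,
$$\Big\|\int_s^tf(r,X_r)\dd r\Big\|_{L^p(\Omega)}\le c\,(t-s)^{1-\theta/\alpha}\|f\|_{L^\infty_T\bC^{-\theta}}.$$
{\bf(E)} There is $r_0>0$ with the following property. If $0<s<t\le T$, and $f_n\in L^1_TC_b$ tends to $0$ in $L^2_TH^{-\alpha/2}$ or in $L^1_TL^1$, then
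$$\one_{\Omega_{s,t}}\int_s^tf_n(r,X_r)\dd r\to0\quad\text{in probability}.$$
\end{definition}

The estimate (K$_\beta$) defines the uniqueness class in \cite{HW}. Condition (E) is a qualitative and localized form of the conditions defining energy solutions in \cite{GP}. It asks nothing at time $0$, and it persists when $r_0$ is decreased.

\begin{theorem}[Weak well-posedness]\label{main}
Assume {\bf(H$^\sigma$)} and {\bf(H$^b$)}. For every probability measure $\mu$ on $\R^d$, equation \eqref{SDE} has a weak solution with initial law $\mu$ that satisfies {\rm(E)}, and {\rm(K$_\theta$)} for all $\theta\in(0,\alpha/2)$. The law of $X$ is the same for all weak solutions with initial law $\mu$ that satisfy {\rm(K$_{\alpha-1}$)} and {\rm(E)}.
\end{theorem}

\begin{theorem}[Stability]\label{stab}
Let $(b^n,\sigma^n)$ and $(b,\sigma)$ satisfy {\bf(H$^\sigma$)} and {\bf(H$^b$)} with the same $c_0,c_1,\kappa$. Suppose that $b^n\to b$ in $L^\infty_T\bC^{-1}$, $\sigma^n\to\sigma$ uniformly, and $\mu_n\to\mu$ weakly. Then the corresponding solutions of Theorem \ref{main} converge in law in $D([0,T];\R^d)$.
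\end{theorem}

\begin{theorem}[Sharpness]\label{sharp}
Let $d\ge2$ and $\sigma=I$, and put $\theta_*=\min\{\alpha/2,\,d(\alpha-1)\}$.
\begin{enumerate}
\item[(i)] For every $\beta>\alpha-1$ there is a divergence-free $b\in L^\infty_T\bC^{-\beta}$ for which \eqref{SDE} has two weak solutions starting from $0$ with mutually singular laws. Both satisfy {\rm(E)}, and {\rm(K$_\theta$)} for all $\theta\in(0,\alpha/2)$.
\item[(ii)] Let $\alpha-1<\theta_0<\theta_*$. There are a time-independent divergence-free $b\in\bC^{1-\alpha}$ and an initial law $\mu$ with bounded density for which \eqref{SDE} has two weak solutions with different laws. Both satisfy {\rm(K$_\theta$)} for all $\theta\in(0,\theta_0]$.
\item[(iii)] For the same $b$ and $\mu$ there are smooth drifts $b^n$, bounded in $\bC^{1-\alpha}$, such that $b^n\to b$ in $\bC^{-1}$ and $\dv b^n\to0$ in $\bC^{\theta_0-\alpha}$, but whose solutions do not converge in law to the solution of Theorem \ref{main}.
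\end{enumerate}
\end{theorem}

\begin{remark}[Contributions and limits]
Since $\alpha-1<\alpha/2$, condition {\bf(H$^b$)} holds whenever $b,\dv b\in L^\infty_T\bC^{-\beta}$ with $\beta\le\alpha-1$. For $0<\beta<\alpha-1$ our solution satisfies (K$_\beta$), so it is the solution of \cite{HW}. Thus for $d\ge2$ the exact range of well-posedness for this class of drifts is $\beta\le\alpha-1$. By (ii), the uniqueness statement of \cite{HW}, read literally at the endpoint, is false, so a condition such as (E) is needed.

By (iii), Theorem \ref{stab} fails for $\kappa>\alpha-\theta_*$. This threshold equals $\alpha/2$ when $d\ge\alpha/(2\alpha-2)$, in particular for all $d\ge2$ when $\alpha\ge4/3$. We do not settle stability for $\alpha/2\le\kappa\le\alpha-\theta_*$. Theorem \ref{main} does not contain the first line of the table, where nothing is assumed on $\dv b$.
\end{remark}

\subsection{Comparison with earlier work}

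In \cite{HW,CHZ} the drift is a perturbation of the noise in a Schauder estimate. A large critical drift does not become small at any scale, so we argue differently. Kinzebulatov and Yue \cite{KY} treat critical function-valued drifts in Morrey classes, with additive isotropic noise and under a smallness condition.

The closest analytic result is that of Delgadino and Smith \cite{DS}. They prove an a priori H\"older estimate for the fractional Laplacian with a divergence-free drift in critical spaces such as $L^\infty_tBMO^{1-\alpha}$. See also \cite{MM} for Nash's method with function-valued drifts. Here the drift lies in the larger space $\bC^{1-\alpha}$, the L\'evy measure may be singular, and the operator is not in divergence form.

Our starting point is that $b\cdot\nabla$ maps $H^{\alpha/2}$ to $H^{-\alpha/2}$ under {\bf(H$^b$)}. Frequencies $2^j$ and $2^k$ interact with weight $2^{-(1-\alpha/2)|j-k|}$, and this is summable because $\alpha<2$. The Brownian analogue of this mapping property is a hypothesis in \cite[Theorem 1.5(C)]{HZ}.

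We then adapt several classical tools: Nash's approach \cite{Na}, with Davies' weights \cite{Da} and Gross's varying exponent \cite{Gr}; Meyer's removal of large jumps \cite{Me}; and De Giorgi's intermediate value argument \cite{DG}. The last one works for singular $\nu$ because $H^{\alpha/2}$ functions cannot jump when $\alpha>1$. Example (i) is of Peano type, as is the one-dimensional example in \cite{TTW}, but it is incompressible. Examples (ii) and (iii) use convex integration in the spirit of \cite{MS}, a method applied to Brownian SDEs with Lebesgue drifts in \cite{LR}.

\subsection{Structure and notations}

Section \ref{s:pre} collects preliminaries. Section \ref{s:pde} proves the estimates for the Kolmogorov equation. Theorems \ref{main} and \ref{stab} are proved in Section \ref{s:sde}, and Theorem \ref{sharp} in Section \ref{s:sharp}. The appendix treats the jump operator.

We write
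$$a:=\alpha/2,\qquad\beta_0:=\alpha-1,$$
so that $\beta_0<a$ and $\frac12<a<1$. Increasing $\kappa$ if necessary, we assume $\beta_0<\kappa<a$. The notation $A\lesssim B$ means $A\le cB$. In Sections \ref{s:pre}--\ref{s:sde}, constants depend on $d,\nu,T,c_0,c_1,\kappa,r_0$ and the exponents in the statement, but not on higher derivatives of the coefficients.

\section{Preliminary}\label{s:pre}

\subsection{Besov spaces}\label{s:besov}

Let $(\cR_j)_{j\ge-1}$ be the Littlewood--Paley blocks, and let $\|f\|_{\bB^s_{p,q}}$ be the $\ell^q$ norm of $(2^{sj}\|\cR_jf\|_p)_j$. Put $\bC^s=\bB^s_{\infty,\infty}$ and $H^s=\bB^s_{2,2}$. We use the following standard facts \cite{BCD}. For $\gamma>\theta>0$ and $\ell>0$ in a bounded range,
\begin{equation}\label{prod}
\|fg\|_{\bC^{-\theta}}\lesssim\|f\|_{\bC^\gamma}\|g\|_{\bC^{-\theta}},\qquad\|g(\ell\,\cdot)\|_{\bC^{-\theta}}\lesssim\ell^{-\theta}\|g\|_{\bC^{-\theta}}.
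\end{equation}
Mollifications converge in $\bC^{-\gamma}$, uniformly on bounded subsets of $\bC^{-\theta}$. Also $|\langle f,g\rangle|\lesssim\|f\|_{\bC^{-\theta}}\|g\|_{\bB^\theta_{1,1}}$. For $0<\theta<a$, the characterization of Besov norms by first differences, and then duality, give
\begin{equation}\label{prod2}
\|uv\|_{\bB^\theta_{1,1}}\lesssim\|u\|_2\|v\|_{H^a}+\|u\|_{H^a}\|v\|_2,\qquad\|vf\|_{H^{-a}}\lesssim\|v\|_{H^a}\|f\|_{\bC^{-\theta}}.
\end{equation}

\subsection{$\alpha$-stable processes}

Fix $0<r_0\le1/(2c_0)$ and put
$$\nu_0=\one_{\{|z|\le r_0\}}\nu,\qquad\lambda=\nu(|z|>r_0).$$
Let $L^R$ be $L$ with the jumps larger than $R$ removed, and $L^\infty=L$. By symmetry no drift appears. The event $\Omega_{s,t}$ has probability $e^{-\lambda(t-s)}$ and is independent of $\cF_s$. Under $\PP(\cdot\,|\,\Omega_{s,t})$, the process $L$ is, on $[s,t]$, an $(\cF_r)$-L\'evy process with L\'evy measure $\nu_0$. Splitting the jumps at size $(t-s)^{1/\alpha}$ shows that, for predictable $H$ with $|H|\le c_0$,
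\begin{equation}\label{mom}
\E\Big[\Big|\int_s^tH_r\dd L^R_r\Big|\,\Big|\,\cF_s\Big]\lesssim(t-s)^{1/\alpha},\qquad\text{uniformly in }R.
\end{equation}
The same holds when $s$ is a stopping time and $t-s$ is deterministic. The next lemma is a simple case of stochastic sewing \cite{Le}.

\begin{lemma}\label{sew}
Let $I_{s,t}=\int_s^tg_r\dd r$ with $g$ bounded and progressive. Suppose that $|\E[I_{s,t}|\cF_s]|\le K(t-s)^\eta$ for all $s<t$, where $\eta>1/2$. Then $\|I_{s,t}\|_{L^p}\le c_{p,\eta}K(t-s)^\eta$ for all $p\ge2$.
\end{lemma}

\begin{proof}
Let $S_n=\sum_k\E[I_{t_k,t_{k+1}}|\cF_{t_k}]$, summed over the $n$-th dyadic partition of $[s,t]$. Then $S_{n+1}-S_n$ is a sum of $2^n$ martingale differences, each bounded by $2K(2^{-n}(t-s))^\eta$. By Burkholder's inequality its $L^p$ norm is $\lesssim K(t-s)^\eta2^{n(1/2-\eta)}$, which is summable. In the same way $\|I_{s,t}-S_n\|_{L^p}=O(2^{-n/2})$, because $g$ is bounded.
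\end{proof}

\subsection{L\'evy-type operators}

We suppress the time variable. For $|z|\le r_0$, the map $\Lambda_z(x)=x+\sigma(x)z$ is a bi-Lipschitz bijection with Jacobian in $[2^{-d},2^d]$. Define
\begin{gather*}
\delta_zu=u\circ\Lambda_z-u-\sigma z\cdot\nabla u,\qquad\cL^0u=\int\delta_zu\,\nu_0(\dd z),\\
\cA=\cL^0+b\cdot\nabla,\qquad\Gamma(u)=\int(u\circ\Lambda_z-u)^2\nu_0(\dd z).
\end{gather*}
We write $\cL$ for the generator of $L$ itself. The following lemma is proved in the appendix.

\begin{lemma}\label{jump}
Assume {\bf(H$^\sigma$)}. With $u_j=\cR_ju$ and $v_k=\cR_kv$, we have
\begin{gather}
c^{-1}\|u\|_{H^a}^2-c\|u\|_2^2\le\|\Gamma(u)\|_1\le c\|u\|^2_{H^a},\label{coer}\\
\Big|\int\cL^0g\,\dd x\Big|\lesssim\|g\|_{\bB^\kappa_{1,1}},\qquad g\in W^{2,1},\label{adj}\\
|\langle\cL^0u_j,v_k\rangle|\lesssim\big(2^{\alpha(j\wedge k)}+2^{\beta_0j}\big)\|u_j\|_2\|v_k\|_2.\label{block}
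\end{gather}
\end{lemma}

\begin{lemma}[Boundedness of $\cA$]\label{bdd}
Assume {\bf(H$^\sigma$)} and {\bf(H$^b$)}. Then $\cA$ extends to a bounded operator $H^a\to H^{-a}$, uniformly in time. Moreover $\|\cA^*v\|_{H^{-\theta}}\lesssim\|v\|_{H^2}$ for $\theta>\kappa$.
\end{lemma}

\begin{proof}
The products of $u_j$, $v_k$ and their gradients have spectrum in a ball of radius $c2^{j\vee k}$. The part of $b$ at those frequencies is bounded by $c2^{\beta_0(j\vee k)}$, and that of $\dv b$ by $c2^{\kappa(j\vee k)}$. For $j\le k$ we estimate $\langle b,v_k\nabla u_j\rangle$ directly. For $j>k$ we first write it as $-\langle b,u_j\nabla v_k\rangle-\langle\dv b,u_jv_k\rangle$. Together with \eqref{block}, this gives
$$|\langle\cA u_j,v_k\rangle|\lesssim\big(2^{\beta_0(j\vee k)+(j\wedge k)}+2^{\kappa j}\big)\|u_j\|_2\|v_k\|_2.$$
The second assertion follows at once. After division by $2^{a(j+k)}$, the bracket becomes
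$$2^{-(1-a)|j-k|}+2^{-(a-\kappa)j-ak}.$$
This kernel is bounded on $\ell^2$, which proves the first assertion.
\end{proof}

\section{Nonlocal equations with critical drifts}\label{s:pde}

We first prove uniform estimates for smooth coefficients. They are stated with a weight $m$, which is needed only in Section \ref{s:ci}. For Theorem \ref{main} the reader may take $m=1$.

\begin{definition}
A triple $(b,\sigma,m)$ is \emph{regular} if $b,\sigma\in L^\infty(\R_+;C_b^\infty)$, $\sigma$ satisfies {\bf(H$^\sigma$)}, $m\in C_b^\infty$, $\frac12\le m\le2$, $\|mb\|_{L^\infty\bC^{-\beta_0}}\le c_1$, and one of the following holds:
\begin{enumerate}
\item[(I)] $m=1$ and $\|\dv b\|_{L^\infty\bC^{-\kappa}}\le c_1$;
\item[(II)] $\sigma=I$, $b$ does not depend on time, and $\cL m=\dv(mb)$.
\end{enumerate}
\end{definition}

Coefficients given on $[0,T]$ are extended by $b=0$ and $\sigma=I$. In both cases,
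\begin{equation}\label{pot}
\Big|\int m\,\cA g\,\dd x\Big|\lesssim\|g\|_{\bB^\kappa_{1,1}}.
\end{equation}
In case (I) this follows from \eqref{adj}. In case (II) we have $\cA^*m=(\cL^0-\cL)m$, which is bounded by $4\lambda$.

By \eqref{prod}, for $0<\ell\le1$ the rescaled triple
\begin{equation}\label{scale}
\big(\ell^{\alpha-1}b(s+\ell^\alpha t,\ell x),\ \sigma(s+\ell^\alpha t,\ell x),\ m(\ell x)\big)
\end{equation}
is regular, with constants independent of $s$ and $\ell$.

For a regular triple, let $Q_{s,t}$ be the transition operators of \eqref{SDE} driven by $L^{r_0}$. Let $\cD$ be the space of smooth functions all of whose derivatives decay faster than every exponential. The stochastic flow is smooth, its derivatives have moments of all orders \cite{Ku}, and its displacements have all exponential moments. Hence $Q_{s,t}$ preserves $C_b^\infty$ and $\cD$. For $\varphi$ and $f(r)$ bounded in one of these spaces,
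\begin{equation}\label{PDE}
u(s)=Q_{s,t}\varphi+\int_s^tQ_{s,r}f(r)\dd r\quad\text{solves}\quad\p_su+\cA u+f=0,\quad u(t)=\varphi.
\end{equation}
All time intervals below have length at most $T\vee1$.

\subsection{Energy and heat kernel estimates}

Put $\psi_x(y)=(1+|y-x|^2)^{1/2}$. Let $\psi$ be one of $0$, $\frac12\psi_x$, $\psi_x$, and set $\cA_\psi v=e^{-\psi}\cA(e^\psi v)$.

\begin{lemma}\label{key}
Let $1<p<\infty$, $\vartheta=1/p$ and $\varrho=\vartheta\wedge(1-\vartheta)$. Let $v>0$ be $C^2$, with $v,\nabla v,\nabla^2v$ decaying exponentially, and put $w=v^{p/2}$. Then
$$\int m\,v^{p-1}\cA_\psi v\,\dd x\le-c^{-1}\varrho\|w\|_{H^a}^2+c\varrho^{-1}\|w\|_2^2,$$
with $c$ independent of $p$. For $p=2$ no sign condition on $v$ is needed.
\end{lemma}

\begin{proof}
Since $|\nabla v|^2\le2\|\nabla^2v\|_\infty v$, we have $w\in H^1$ and $w^2\in W^{2,1}$. Write $w'=w\circ\Lambda_z$, $\Delta=\psi\circ\Lambda_z-\psi$ and $G=(w')^{2\vartheta}w^{2-2\vartheta}$. Direct expansion gives
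\begin{align*}
v^{p-1}\cA_\psi v={}&\vartheta\cA(w^2)+w^2\,b\cdot\nabla\psi+\int\big[G-\vartheta w'^2-(1-\vartheta)w^2\big]\nu_0(\dd z)\\
&+\int\big[(e^\Delta-1)(G-w^2)+(e^\Delta-1-\sigma z\cdot\nabla\psi)w^2\big]\nu_0(\dd z).
\end{align*}
The first bracket is at most $-\varrho(w'-w)^2$. Indeed, for $\vartheta\le\frac12$ this is the inequality $G\le2\vartheta ww'+(1-2\vartheta)w^2$ between weighted means, and the other case is symmetric.

Next, $|G-w^2|\le|w'-w|(|w|+|w'|)$ and $|\Delta|\lesssim|z|$. So the second bracket is at most
$$\tfrac\varrho2(w'-w)^2+c\varrho^{-1}|z|^2(w^2+w'^2).$$
For $p=2$ we have $G=ww'$, and both bounds hold for either sign.

Now integrate against $m$. By \eqref{pot}, the bound on $mb$, and \eqref{prod2}, the first two terms contribute at most $c\|w\|_2\|w\|_{H^a}$. The claim follows from \eqref{coer} and Young's inequality.
\end{proof}

Apply the case $p=2$ to $e^{-\psi}u$, with $u$ as in \eqref{PDE} and data in $\cD$. Gronwall's inequality gives
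\begin{equation}\label{energy}
\sup_{s\le r\le t}\|e^{-\psi}u(r)\|_2^2+\int_s^t\|e^{-\psi}u\|_{H^a}^2\dd r\lesssim\|e^{-\psi}\varphi\|_2^2+\int_s^t\|e^{-\psi}mf\|_{H^{-a}}^2\dd r.
\end{equation}

\begin{proposition}[Heat kernel estimate]\label{hk}
If $t-s\ge\delta>0$, then $Q_{s,t}(x,\dd y)\le c_\delta e^{-|x-y|}\dd y$.
\end{proposition}

\begin{proof}
Take $0<\varphi\in\cD$ and $\psi=\psi_x$. Put $h=t-s$ and $v_r=e^{-\psi}Q_{t-r,t}\varphi$, so that $\p_rv=\cA_\psi v$. Let $\vartheta(r)=1/p(r)$ decrease from $1$ to $0$ on $[0,h]$ in such a way that
$$\varrho(r)=\vartheta(r)\wedge(1-\vartheta(r))=\Big(\frac{r\wedge(h-r)}{2h}\Big)^{1/2}.$$
Set $F(r)=\log\|v_r\|_{L^{p(r)}(m\,\dd x)}$ and $w^2=v^p/\int v^pm$. By Lemma \ref{key},
$$F'\le|\vartheta'|\int w^2\log(w^2)\,m\,\dd x-c^{-1}\varrho\|w\|_{H^a}^2+c\varrho^{-1}.$$
Choose $q>2$ with $H^a\subset L^q$. By Jensen's inequality, the integral is at most
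$$\frac2{q-2}\log\int w^qm\,\dd x\le c\log(c\|w\|_{H^a}^2).$$
Maximizing over the value of $\|w\|_{H^a}$, we get
$$F'\le c|\vartheta'|\log_+(c|\vartheta'|/\varrho)+c\varrho^{-1}.$$
The right side is integrable on $(0,h)$, with integral at most $c_\delta$. Hence $\|v_h\|_\infty\le c_\delta\|v_0\|_1$. Evaluating at $x$ gives $Q_{s,t}\varphi(x)\le c_\delta\int e^{-|x-y|}\varphi(y)\dd y$.
\end{proof}

\subsection{Krylov's estimate}

\begin{proposition}\label{kry}
Let $(b,\sigma,m)$ be regular, and let $X$ solve \eqref{SDE} driven by $L^R$, where $r_0\le R\le\infty$. For $0<\theta<a$, $p\ge2$ and $f\in L^\infty C_b$,
\begin{gather}
\Big\|\int_s^tf(r,X_r)\dd r\Big\|_{L^p(\Omega)}\lesssim(t-s)^{1-\theta/\alpha}\|mf\|_{L^\infty\bC^{-\theta}},\label{kry1}\\
\E\big[|X_t-X_s|\,\big|\,\cF_s\big]\lesssim(t-s)^{1/\alpha}.\label{disp}
\end{gather}
\end{proposition}

\begin{proof}
{\bf(Step 1)} Put $h=1\wedge(2\lambda)^{-1}$ and $\psi=\frac12\psi_x$. Let $h/16\le t\le h$, and let $u$ be given by \eqref{PDE} with $\varphi=0$. By Proposition \ref{hk}, the Cauchy--Schwarz inequality and \eqref{energy},
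$$\Big|\int_{h/16}^tQ_{0,r}f(r)(x)\dd r\Big|=\big|Q_{0,h/16}\,u(h/16)(x)\big|\lesssim\|e^{-\psi}u(h/16)\|_2\lesssim\|e^{-\psi}mf\|_{L^2_tH^{-a}}.$$
This was derived for $f$ bounded in $\cD$. It extends to $f\in L^\infty C_b$ by bounded pointwise approximation. By \eqref{prod2},
\begin{equation}\label{unit}
\Big|\int_{h/16}^tQ_{0,r}f(r)(x)\dd r\Big|\lesssim\|mf\|_{L^\infty\bC^{-\theta}}.
\end{equation}

{\bf(Step 2)} Normalize $\|mf\|_{L^\infty\bC^{-\theta}}=1$. Let $K(t)$ be the supremum of $|\E\int_s^{s+t'}f(r,X_r)\dd r|$ over all $t'\le t$, all starting times $s$, and all starting points. Clearly $K(t)\le t\|f\|_\infty$.

Let $t=h\ell^\alpha$ with $\ell\le1$, and take $s=0$ to simplify notation. Let $\tau$ be the first jump time of $L^R$ with jump size greater than $\ell r_0$. Then $\PP(\tau\le t)\le\lambda h\le\frac12$. For $t/16\le t'\le t$ we split
$$\int_0^{t'}f\,\dd r=\int_0^{t/16}f\,\dd r+\int_{t/16}^{t'}\one_{\{r<\tau\}}f\,\dd r+\one_{\{\tau<t'\}}\int_{\tau\vee(t/16)}^{t'}f\,\dd r.$$
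The expectation of the first term is at most $K(t/16)$ in modulus. By the strong Markov property, that of the last term is at most $\frac12K(t)$.

Before $\tau$, the process $X$ agrees with the solution driven by $L^{\ell r_0}$, which is independent of $\tau$. After rescaling, this solution has the transition operators $Q$ of the triple \eqref{scale}. Apply \eqref{unit} to the rescaling of $\PP(\tau>r)f(r,\cdot)$, and use \eqref{prod}. The middle term then has expectation $O(\ell^{\alpha-\theta})$. Therefore
$$K(t)\le2K(t/16)+c\,t^{1-\theta/\alpha},\qquad t\le h.$$
Since $1-\theta/\alpha>\frac12$, we have $2\cdot16^{-(1-\theta/\alpha)}<\frac12$. Also $2^nK(16^{-n}t)\to0$. Iteration gives $K(t)\lesssim t^{1-\theta/\alpha}$ for $t\le h$, and by subadditivity for $t\le T\vee1$.

{\bf(Step 3)} The Markov property and Lemma \ref{sew} now give \eqref{kry1}. Taking $f=b$ and $\theta=\beta_0$, and using \eqref{mom}, we obtain \eqref{disp}.
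\end{proof}

\subsection{H\"older estimate}

In this subsection the triple is regular of type (I).

\begin{lemma}\label{osc}
There is $\delta>0$ such that $|Q_{s,s+1}\varphi(x)-Q_{s,s+1}\varphi(y)|\le1-\delta$ whenever $|x-y|\le1$ and $0\le\varphi\le1$.
\end{lemma}

\begin{proof}
We may take $s=0$ and $\varphi\in C_b^\infty$. Put $u(t)=Q_{t,1}\varphi$ and $\delta=4^{-N-2}$. Suppose that $u(0,x)>1-\delta$ and $u(0,y)<\delta$. We show that $N$ is bounded.

Let $t\in[\frac12,1]$. By Proposition \ref{hk}, the measures $Q_{0,t}(x,\cdot)$ and $Q_{0,t}(y,\cdot)$ have bounded densities, and both give mass at least $\frac34$ to a ball $B$ of fixed radius centered at $x$. Since $u(0)=Q_{0,t}u(t)$, Markov's inequality yields $c_*>0$, independent of $N$, with
\begin{equation}\label{two}
|\{u(t)\le4\delta\}\cap B|\ge c_*,\qquad|\{u(t)\ge1-4\delta\}\cap B|\ge c_*.
\end{equation}

For $1\le k\le N$ put $v=(1-4^ku)_+^3$. By convexity, $\p_tv+\cA v\ge0$. Apply Lemma \ref{key} with $p=2$ to $w=e^{-\psi_x}v$. This gives
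$$\frac{\dd}{\dd t}\|w\|_2^2\ge c^{-1}\|w\|_{H^a}^2-c\|w\|_2^2.$$
As $0\le v\le1$, it follows that $\int_{1/2}^1\|w\|^2_{H^a}\dd t\le c$. So $\|v(t)\|_{H^a(B)}\le M$ for a set of times of measure at least $\frac14$, with $M$ independent of $k$ and $N$.

Put $v_*=(3/4)^3$. By \eqref{two}, each of the sets $\{v(t)=0\}$ and $\{v(t)\ge v_*\}$ has measure at least $c_*$ in $B$. We claim that these properties force
$$|\{0<v(t)<v_*\}\cap B|\ge c',\qquad c'=c'(M,c_*,|B|)>0.$$
Otherwise, applying Rellich's theorem to the truncations $v\wedge v_*$, we obtain a set $S$ with $\one_S\in H^a(B)$ and $0<|S|<|B|$. Locally in $B$,
$$\|\one_S(\cdot+z)-\one_S\|_1=\|\one_S(\cdot+z)-\one_S\|_2^2=O(|z|^\alpha)=o(|z|).$$
So $\nabla\one_S=0$ in $B$, which is a contradiction.

Thus each of the $N$ disjoint sets $\{4^{-k-1}<u<4^{-k}\}$ has measure at least $c'/4$ in $[\frac12,1]\times B$. Hence $N\le2|B|/c'$.
\end{proof}

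\begin{proposition}\label{hol}
There is $\eta>0$ such that, for $\varphi\in C_b^\infty$ and $u(s)=Q_{s,t}\varphi$,
$$|u(s,x)-u(s',y)|\lesssim(\|\varphi\|_\infty+\|\nabla\varphi\|_\infty)\big(|x-y|+|s-s'|^{1/\alpha}\big)^\eta.$$
\end{proposition}

\begin{proof}
Normalize $\|\varphi\|_\infty+\|\nabla\varphi\|_\infty=1$. Let $N<\infty$ be the supremum over $s$ of the $\eta$-H\"older seminorm of $u(s)$, and put $\ell=|x-y|$. If $\ell\ge1$, then $|u(s,x)-u(s,y)|\le2$. If $\ell<1$ and $\ell^\alpha\ge t-s$, then $|u(s,x)-u(s,y)|\lesssim\ell$ by \eqref{disp}.

In the remaining case, with probability at least $e^{-\lambda}$ no jump larger than $\ell r_0$ occurs during $[s,s+\ell^\alpha]$. Apply Lemma \ref{osc} to the triple \eqref{scale}. It follows that $Q_{s,s+\ell^\alpha}(x,\cdot)$ and $Q_{s,s+\ell^\alpha}(y,\cdot)$ admit a coupling $(Y,Y')$ with $\PP(Y=Y')\ge\delta':=e^{-\lambda}\delta$. By \eqref{disp}, $\E|Y-Y'|\le c\ell$. H\"older's inequality gives
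$$|u(s,x)-u(s,y)|\le N\,\E|Y-Y'|^\eta\le N(1-\delta')^{1-\eta}c^\eta\ell^\eta.$$
For small $\eta$ we have $(1-\delta')^{1-\eta}c^\eta<1$, and so $N\lesssim1$. The estimate in time follows from $u(s)=Q_{s,s'}u(s')$ and \eqref{disp}.
\end{proof}

\subsection{Distributional-drift case}

If {\bf(H$^\sigma$)} and {\bf(H$^b$)} hold, then for large $n$ the triples $(b*\phi_n,\sigma*\phi_n,1)$ are regular with constants $2c_0,c_1$. From now on we take $r_0\le1/(4c_0)$.

\begin{theorem}\label{pde}
Assume {\bf(H$^\sigma$)} and {\bf(H$^b$)}. For $t\le T$ and $\varphi\in C_c^\infty$ there is
$$u\in C_b([0,t]\times\R^d)\cap L^\infty_tL^2\cap L^2_tH^a$$
such that $\|u\|_\infty\le\|\varphi\|_\infty$, $u(t)=\varphi$, and $\p_su+\cA u=0$ in $L^2_tH^{-a}$.
\end{theorem}

\begin{proof}
Let $\cA_n$ and $u^n$ correspond to the mollified coefficients. By Proposition \ref{hol} and \eqref{energy}, a subsequence of $u^n$ converges locally uniformly, and weakly in $L^2_tH^a$, to a function $u$ in the stated class.

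Fix $g\in C_c^\infty$ and $\theta\in(\kappa,a)$. The distributions $\cA_n^*g$ are supported in a fixed compact set, and they are bounded in $H^{-\theta}$ by Lemma \ref{bdd}. At almost every time they converge to $\cA^*g$ as distributions. By Rellich's theorem and dominated convergence, they converge in $L^2_tH^{-a}$. We may therefore pass to the limit in $\p_s\langle u^n,g\rangle+\langle u^n,\cA_n^*g\rangle=0$.
\end{proof}

\section{Well-posedness of SDEs with $\bC^{1-\alpha}$ drifts}\label{s:sde}

\subsection{Limits of regular equations}

\begin{lemma}\label{Elem}
Let $X$ solve \eqref{SDE} on $[s',T]$ for a regular triple of type {\rm(I)}. For $s'<s<t\le T$ and $f\in L^1_TC_b$,
\begin{equation}\label{Eq}
\E\Big[\one_{\Omega_{s',t}}\Big|\int_s^tf(r,X_r)\dd r\Big|\Big]\le c_{s-s'}\min\big\{\|f\|_{L^1_TL^1},\|f\|_{L^2_TH^{-a}}\big\}.
\end{equation}
\end{lemma}

\begin{proof}
Condition on $\Omega_{s',t}$. Then $X$ has transition operators $Q$ on $[s',t]$. By Proposition \ref{hk}, its density at each time $r\in[s,t]$ is at most $c_{s-s'}$. This gives the first bound.

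For the second, a cutoff and a mollification reduce us to $f$ bounded in $\cD$. Let $u$ be as in \eqref{PDE} with $\varphi=0$. It\^o's formula gives $\int_s^tf(r,X_r)\dd r=u(s,X_s)+M_t$, where $M$ is a martingale with $M_s=0$ and bracket $\int_s^\cdot\Gamma(u)(r,X_r)\dd r$. The conditional second moment is therefore at most
$$c_{s-s'}\Big(\|u(s)\|_2^2+\int_s^t\|\Gamma(u)\|_1\dd r\Big).$$
Now use \eqref{coer} and \eqref{energy} with $\psi=0$.
\end{proof}

Since $\PP(\Omega_{s,t}\setminus\Omega_{s',t})\le\lambda(s-s')$, any solution satisfying \eqref{Eq} for all $0<s'<s<t\le T$ satisfies (E).

\begin{proposition}\label{limit}
Let $(b^n,\sigma^n,m^n)$ be regular with the same constants, and let $m^n$ be bounded in $\bC^\gamma$ for some $\gamma\in(\beta_0,a]$. Suppose that $b\in L^\infty_T\bC^{-\beta_0}$ and $b^n\to b$ in $L^\infty_T\bC^{-\theta}$ for all $\theta>\beta_0$. Suppose also that $\sigma^n\to\sigma$ uniformly and $\mu_n\to\mu$ weakly.

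Then the solutions $(X^n,L)$ with initial laws $\mu_n$ are tight. Every limit point is a weak solution of \eqref{SDE} with initial law $\mu$, and it satisfies {\rm(K$_\theta$)} for $0<\theta<\gamma$. If the triples are of type {\rm(I)}, it also satisfies {\rm(E)}.
\end{proposition}

\begin{proof}
Put $A^n=\int_0^\cdot b^n(r,X^n_r)\dd r$. By \eqref{kry1}, $\|A^n_t-A^n_s\|_{L^p}\lesssim(t-s)^{1/\alpha}$, so $(A^n)$ is tight in the uniform topology. By \eqref{mom} and Aldous' criterion, $(X^n,A^n,L)$ is tight in the Skorokhod space. Along a subsequence, we realize copies $(X^n,A^n,L^n)$ that converge almost surely to some $(X,A,L)$. Independence of future increments from the past survives the limit. So $L$ is a stable process for the filtration generated by $(X,A,L)$.

Let $\sigma^{(k)}$ be mollifications of $\sigma$ in time. Then $(\sigma^{(k)}(\cdot,X^n),L^n)\to(\sigma^{(k)}(\cdot,X),L)$ in the Skorokhod topology. Since all $L^n$ have the same law, \cite[Theorem 2.2]{KuP} shows that the corresponding stochastic integrals converge in probability. By the Lipschitz condition,
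$$\int_0^T\sup_{|x|\le R}|\sigma-\sigma^{(k)}|^2\dd r\to0\qquad\text{for each }R.$$
Letting $n\to\infty$ and then $k\to\infty$, we obtain $X=X_0+A+\int_0^\cdot\sigma(r,X_{r-})\dd L_r$.

For $f\in L^1_TC_b$ we have $\int_s^tf(r,X^n_r)\dd r\to\int_s^tf(r,X_r)\dd r$ almost surely. So \eqref{kry1}, \eqref{prod} and Fatou's lemma give (K$_\theta$) for $\theta<\gamma$. Next fix $\theta\in(\beta_0,\gamma)$, apply \eqref{kry1} to $b^n-b*\phi_k$, and let $n\to\infty$. This yields
$$\Big\|A_t-\int_0^t(b*\phi_k)(r,X_r)\dd r\Big\|_{L^2}\lesssim\|b-b*\phi_k\|_{L^\infty_T\bC^{-\theta}}\to0.$$
Hence $(X,L)$ is a weak solution, for any choice of $\phi$.

Almost surely, $L$ has no jump at $s'$ or $t$, and no jump of size exactly $r_0$. So the indicator of $\Omega_{s',t}$ for $L^n$ converges to that for $L$. In case (I), estimate \eqref{Eq} therefore passes to the limit, and (E) follows.
\end{proof}

\subsection{The Krylov and energy class}

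\begin{lemma}\label{ito}
Assume {\bf(H$^\sigma$)} and {\bf(H$^b$)}. Let $X$ be a weak solution satisfying {\rm(K$_{\beta_0}$)}, and {\rm(E)} with radius $r_0$. Let $t,\varphi,u$ be as in Theorem \ref{pde}. For every stopping time $\tau$ and every bounded $\cF_\tau$-measurable $\xi$,
\begin{equation}\label{rep}
\E\big[\xi\one_{\{\tau<t\}}\one_{\Omega_{\tau,t}}\varphi(X_t)\big]=\E\big[\xi\one_{\{\tau<t\}}e^{-\lambda(t-\tau)}u(\tau,X_\tau)\big].
\end{equation}
\end{lemma}

\begin{proof}
It suffices to treat deterministic $\tau=s\in(0,t)$. Indeed, a general $\tau$, including $\tau=0$, is a decreasing limit of positive discrete stopping times. Both sides of \eqref{rep} converge along them, because $X$ is right-continuous and $u$ is continuous. We work on $[s,t]$ under $\PP'=\PP(\cdot\,|\,\Omega_{s,t})$, and we may assume $\varphi\ne0$.

{\bf(Step 1)} Put $A^n=\int_0^\cdot b_n(r,X_r)\dd r$ and fix $\eta\in(\frac12,\frac1\alpha)$. By (K$_{\beta_0}$) and Kolmogorov's criterion, the $\eta$-H\"older norms of $A^n$ are bounded in probability. Since $A^n_r\to A_r$ for each $r$, the convergence is uniform in probability, and $A$ is $\eta$-H\"older. Semimartingales have finite $q$-variation for every $q>2$ \cite{Lep}. Hence the semimartingales
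$$Y^n_r=X_s+A^n_r-A^n_s+\int_s^r\sigma(r',X_{r'-})\dd L_{r'}$$
converge uniformly to $X$ in probability, and their $q$-variations are bounded in probability.

Let $u_k=u*\phi_k$, so that $\p_ru_k=-(\cA u)*\phi_k$. This derivative and all its spatial derivatives lie in $L^2_tC_b$. So $\nabla u_k$ is Lipschitz in space and $\frac12$-H\"older in time. For fixed $k$, the process
$$g^n_r=\nabla u_k(r,Y^n_r)-\nabla u_k(r,X_r)$$
tends to $0$ uniformly and has bounded $q$-variation for every $q>2$, both in probability. By interpolation it tends to $0$ in $q$-variation. Choose $q>2$ with $\eta+1/q>1$. Young's inequality \cite{Yo} gives
$$\sup_r\Big|\int_s^rg^n\cdot\dd A^n\Big|\lesssim\big(\|g^n\|_\infty+[g^n]_{q\text{-var}}\big)[A^n]_{C^\eta}\to0\quad\text{in probability}.$$

Apply It\^o's formula to $u_k(r,Y^n_r)$. All terms other than the drift converge by dominated convergence as $n\to\infty$. Thus, uniformly in $r$ and in probability,
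\begin{equation}\label{itok}
u_k(r,X_r)-u_k(s,X_s)-M^k_r-\int_s^rf_{k,n}(r',X_{r'})\dd r'\to0.
\end{equation}
Here $f_{k,n}=(\p_r+\cL^0+b_n\cdot\nabla)u_k\in L^1_tC_b$, and
$$M^k_r=\int_s^r\!\!\int_{|z|\le r_0}(u_k\circ\Lambda_z-u_k)(r',X_{r'-})\,\widetilde N(\dd r',\dd z),$$
with $\widetilde N$ the compensated jump measure of $L$.

{\bf(Step 2)} By \eqref{prod2}, as $n\to\infty$,
$$f_{k,n}\to\cA u_k-(\cA u)*\phi_k\quad\text{in }L^2_tH^{-a}.$$
This limit tends to $0$ in $L^2_tH^{-a}$ as $k\to\infty$, by Lemma \ref{bdd} and because $u\in L^2_tH^a$. Choose $n=n(k)$ growing fast enough. Then \eqref{itok} and (E) show that, for each $r$,
$$M^k_r\to M_r:=u(r,X_r)-u(s,X_s)\quad\text{in probability}.$$

The bracket of $M^k-M^l$ is $\int_s^\cdot\Gamma(u_k-u_l)(r,X_r)\dd r$. By \eqref{coer}, $\Gamma(u_k-u_l)\to0$ in $L^1_tL^1$ as $k,l\to\infty$. So the bracket tends to $0$ in probability, by (E). By Lenglart's inequality, $M^k\to M$ uniformly in probability.

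Both $|M|$ and the jumps of $M^k$ are bounded by $2\|\varphi\|_\infty$. Stop $M^k$ when its modulus first exceeds $3\|\varphi\|_\infty$. The stopped martingales are uniformly bounded, and the probability of stopping tends to $0$. Hence $\E'[\xi M_t]=0$. Since $\Omega_{s,t}$ is independent of $\cF_s$, this is \eqref{rep}.
\end{proof}

\subsection{Proofs of Theorems \ref{main} and \ref{stab}}

\begin{proof}[Proof of Theorem \ref{main}]
{\bf(Existence)} Apply Proposition \ref{limit} to $(b*\phi_n,\sigma*\phi_n,1)$ with $\gamma=a$.

{\bf(Uniqueness)} Let $X^1,X^2$ be two solutions in the stated class with the same initial law. Choose $r_0$ small enough for both. Let $X$ be either of them, let $0\le s<t$, and let $\xi$ be bounded and $\cF_s$-measurable.

Let $\tau_1<\tau_2<\cdots$ be the times after $s$ at which $L$ has a jump larger than $r_0$. Almost surely,
$$1=\one_{\Omega_{s,t}}+\sum_k\one_{\{\tau_k<t\}}\one_{\Omega_{\tau_k,t}}.$$
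Since $A$ is continuous, $\Delta X_r=\sigma(r,X_{r-})\Delta L_r$. So \eqref{rep} and the compensation formula give
\begin{equation}\label{duh}
\begin{split}
\E[\xi\varphi(X_t)]={}&e^{-\lambda(t-s)}\E[\xi u(s,X_s)]\\
&+\int_s^te^{-\lambda(t-r)}\,\E\Big[\xi\int_{|z|>r_0}u\big(r,X_r+\sigma(r,X_r)z\big)\nu(\dd z)\Big]\dd r.
\end{split}
\end{equation}
The function $u$ does not depend on the solution, and $\|u\|_\infty\le\|\varphi\|_\infty$.

Take $\xi^i=F(X^i_{t_1},\dots,X^i_{t_k})$, with $F$ bounded and $t_1\le\dots\le t_k=s$. Let $D(r)$ be the total variation distance between the two measures $\E[\xi^i;X^i_r\in\cdot\,]$. Taking the supremum over $\varphi$ in \eqref{duh}, we get
$$D(t)\le D(s)+\lambda\int_s^tD(r)\dd r.$$
So $D(s)=0$ implies $D(t)=0$. Starting from $s=0$, induction on $k$ shows that the finite-dimensional distributions of $X^1$ and $X^2$ agree.
\end{proof}

\begin{proof}[Proof of Theorem \ref{stab}]
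By interpolation, $b^n\to b$ in $L^\infty_T\bC^{-\theta}$ for all $\theta>\beta_0$. By Proposition \ref{limit} and uniqueness, we can choose $k_n\to\infty$ so that mollifying $(b^n,\sigma^n)$ with $\phi_{k_n}$ changes the law of the solution by at most $1/n$ in the Prokhorov distance. Now apply Proposition \ref{limit} and uniqueness to this mollified sequence.
\end{proof}

\section{Sharpness}\label{s:sharp}

In this section $d\ge2$ and $\sigma=I$.

\subsection{Proof of Theorem \ref{sharp}(i)}

We may assume $\alpha-1<\beta<1$. Put $h=1/(1+\beta)$, so that $h<1/\alpha$. Take $\chi\in C_c^\infty(B_1)$ equal to $1$ on $\overline{B_{1/2}}$, and define
$$H(x)=hx_2\big(\chi(x-e_1)-\chi(x+e_1)\big),\qquad v=(\p_2H,-\p_1H,0,\dots,0),$$
$$b(t,x)=t^{h-1}v(x/t^h).$$
Then $\dv b=0$, and $v=\pm he_1$ on the closed ball of radius $\frac12$ around $\pm e_1$. With $\ell=t^h$ we have $b(t)=\ell^{-\beta}v(\cdot/\ell)$. Hence
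$$\|\cR_jb(t)\|_\infty\lesssim\ell^{-\beta}\big(1\wedge(2^j\ell)^d\big)\le2^{\beta j},$$
and $b\in L^\infty_T\bC^{-\beta}$.

{\bf(Step 1) Two solutions.} We have $\E\sup_{r\le t}|L_r|=ct^{1/\alpha}$. By the Borel--Cantelli lemma, $L_t=o(t^h)$ almost surely as $t\to0$. So $\tau=\inf\{t>0:|L_t|>t^h/2\}$ is almost surely positive. Put
$$X^\pm_t=\pm t^he_1+L_t,\qquad t\le\tau.$$
Both processes solve \eqref{SDE} in the classical sense up to $\tau$. We continue them by the unique solution on $[\tau,T]$, where $b$ is Lipschitz. Since $|b|\lesssim t^{h-1}$, dominated convergence shows that they are weak solutions. Their laws are mutually singular, because $t^{-h}X^\pm_t\to\pm e_1$. The drift is regular of type (I) on each interval $[s',T]$ with $s'>0$, so Lemma \ref{Elem} gives (E).

{\bf(Step 2) Krylov's estimate.} Let $X=X^\pm$ and $0<\theta<a$. By Lemma \ref{sew}, it suffices to prove
\begin{equation}\label{smo}
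|\E[f(X_t)|\cF_s]|\lesssim(t-s)^{-\theta/\alpha}\|f\|_{\bC^{-\theta}},\qquad f\in C_b^\infty.
\end{equation}
Conditioning at time $(s+t)/2$, we may assume $t-s\le s$. Rescale as in \eqref{scale} with $\ell=(t-s)^{1/\alpha}$. We have $\|\nabla b(r)\|_\infty\lesssim r^{-1}$, $\|\nabla^2b(r)\|_\infty\lesssim r^{-1-h}$ and $h<1/\alpha$. So the rescaled drift $\tilde b$ satisfies $\|\nabla\tilde b\|_\infty+\|\nabla^2\tilde b\|_\infty\lesssim1$ on $[0,1]$. By \eqref{prod}, it remains to prove \eqref{smo} for $\tilde b$ with $s=0$ and $t=1$.

Let $\Phi_r$ be the flow of the ODE $\dot x=\tilde b$ from time $r$ to time $1$. Then
$$\|\nabla\Phi_r-I\|_\infty+\|\nabla^2\Phi_r\|_\infty\lesssim1-r.$$
Put $g_r=e^{(1-r)\cL}f$ and $U(r)=g_r\circ\Phi_r$. Then
$$(\p_r+\tilde b\cdot\nabla+\cL)U(r,x)=\cL G(0),\qquad G(z)=g_r(\Phi_r(x+z))-g_r(\Phi_r(x)+z).$$
With $e(z)=\Phi_r(x+z)-\Phi_r(x)-z$, we can write
$$G(z)=e(z)\cdot\int_0^1\nabla g_r\big(\Phi_r(x)+z+ye(z)\big)\dd y.$$
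Hence, for $\eta\in(\alpha-1,1)$,
$$|G(z)-z\cdot\nabla G(0)|\lesssim(1-r)\|g_r\|_{\bC^{1+\eta}}\big(|z|\wedge|z|^{1+\eta}\big).$$
The density of $L_1$ has integrable derivatives of all orders. By scaling, $\|g_r\|_{\bC^{1+\eta}}\lesssim(1-r)^{-(1+\eta+\theta)/\alpha}\|f\|_{\bC^{-\theta}}$. Choose $\eta$ with $1+\eta+\theta<2\alpha$. Then
$$\int_0^1\|(\p_r+\tilde b\cdot\nabla+\cL)U\|_\infty\dd r+\|U(0)\|_\infty\lesssim\|f\|_{\bC^{-\theta}}.$$
As $U(1)=f$, It\^o's formula gives \eqref{smo}.\qed

\subsection{Proof of Theorem \ref{sharp}(ii) and (iii)}\label{s:ci}

We construct a divergence-free drift on $\mathbb T^d=(\R/2\pi\mathbb Z)^d$ with a non-constant invariant density. Put
$$\zeta_*=\theta_*-\beta_0=\min\Big\{\frac{1-\beta_0}2,\ (d-1)\beta_0\Big\},$$
and fix $\zeta$ with $\theta_0-\beta_0<\zeta<\zeta_*$. Let $N$ be a large integer, $\lambda_q=N^q$ and $K=N^{\zeta_*}$. The subscripts of $x_q$, $e_q$ and $\p_q$ are read modulo $d$. Define the divergence-free fields
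$$v_q=K\lambda_q^{\beta_0}\cos(\lambda_qx_{q+1})\,e_q,\qquad B_q=\sum_{k=1}^qv_k,\qquad b=\sum_{k\ge1}v_k.$$
The $B_q$ are bounded in $\bC^{-\beta_0}$, and they converge to $b\in\bC^{-\beta_0}$ in $\bC^{-\theta}$ for every $\theta>\beta_0$.

{\bf(Step 1) The iteration.} We construct real trigonometric polynomials $n_q$ and $R_q$, with spectrum in $\{|\xi|\le3\lambda_q\}$, such that $m_q=1+\sum_{k=0}^qn_k$ satisfies
\begin{equation}\label{ind}
\cL m_q-B_q\cdot\nabla m_q=\p_{q+1}R_q,\qquad\|R_q\|_\infty\le\tfrac14\lambda_q^{-\zeta},\qquad\|n_q\|_\infty\le\tfrac14\lambda_q^{-\beta_0-\zeta}.
\end{equation}
For $q=0$, take $n_0=\eps\cos x_1$ with $\eps>0$ small. Since $\cL n_0$ is a multiple of $\cos x_1$, we can take $R_0$ to be a multiple of $\sin x_1$.

Suppose that \eqref{ind} holds up to $q$. In this step, implicit constants are independent of $q$ and of $N$ large. Put
$$n=n_{q+1}=2K^{-1}\lambda_{q+1}^{-\beta_0}R_q\cos(\lambda_{q+1}x_{q+2}).$$
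This satisfies the last bound in \eqref{ind} once $2N^{\zeta-\zeta_*}\le1$. Moreover
$$v_{q+1}\cdot\nabla n=\big(1+\cos(2\lambda_{q+1}x_{q+2})\big)\p_{q+1}R_q,$$
which cancels the old error. The new error $J=\cL m_{q+1}-B_{q+1}\cdot\nabla m_{q+1}$ is therefore
$$J=\cL n-B_q\cdot\nabla n-v_{q+1}\cdot\nabla m_q-\cos(2\lambda_{q+1}x_{q+2})\,\p_{q+1}R_q.$$
For $N\ge12$, its spectrum lies in $\{|\xi|\le3\lambda_{q+1},\ |\xi_{q+2}|\ge\lambda_{q+1}/2\}$. So $J=\p_{q+2}R_{q+1}$, where $R_{q+1}$ has the same spectrum and $\|R_{q+1}\|_\infty\lesssim\lambda_{q+1}^{-1}\|J\|_\infty$.

We bound the four terms by Bernstein's inequality, using two observations. First, \eqref{ind} gives $\|\nabla m_q\|_\infty\lesssim\lambda_q^{1-\beta_0-\zeta}$. Second, only those $v_k$ with $k\le q+2-d$ contribute to $B_q\cdot e_{q+2}$, and $e_{q+2}$ is the only direction in which the fast factor of $n$ varies. We obtain
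\begin{align*}
\lambda_{q+1}^{-1}\|\cL n\|_\infty&\lesssim K^{-1}\lambda_q^{-\zeta},\\
\lambda_{q+1}^{-1}\|B_q\cdot\nabla n\|_\infty&\lesssim\big(N^{-(d-1)\beta_0}+N^{-1}\big)\lambda_q^{-\zeta},\\
\lambda_{q+1}^{-1}\|v_{q+1}\cdot\nabla m_q\|_\infty&\lesssim KN^{\beta_0-1}\lambda_q^{-\zeta},\\
\lambda_{q+1}^{-1}\|\p_{q+1}R_q\|_\infty&\lesssim N^{-1}\lambda_q^{-\zeta}.
\end{align*}
By the definition of $\zeta_*$, each right side is $\lesssim N^{-\zeta_*}\lambda_q^{-\zeta}$. Since $\zeta<\zeta_*$, the induction closes for large $N$. We now fix such an $N$.

The functions $m_q$ have mean $1$, take values in $[\frac12,\frac32]$, and are bounded in $\bC^\gamma$ with $\gamma=\beta_0+\zeta\in(\theta_0,a)$. They converge uniformly to some $m$. For $q\ge1$ the spectrum of $n_q$ avoids $\pm e_1$, so $m$ is not constant.

{\bf(Step 2) A stationary solution.} Put
$$w_q=m_q^{-1}R_q\,e_{q+1},\qquad b^q=B_q+w_q.$$
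Then \eqref{ind} says that $\cL m_q=\dv(m_qb^q)$. We have $\|w_q\|_\infty\lesssim\lambda_q^{-\zeta}$ and $\|\nabla w_q\|_\infty\lesssim\lambda_q^{1-\zeta}$, so $w_q\to0$ in $\bC^{\theta_0-\beta_0}$. Consequently $b^q$ is bounded in $\bC^{-\beta_0}$, $b^q\to b$ in $\bC^{-\theta}$ for all $\theta>\beta_0$, and $\dv b^q\to0$ in $\bC^{\theta_0-\alpha}$. By \eqref{prod}, the triples $(b^q,I,m_q)$ are regular of type (II) with the same constants.

Let $\mu=(2\pi)^{-d}m\one_{[0,2\pi)^d}\dd x$, and let $X^q$ be the solution with drift $b^q$ and initial law $\mu$. By Proposition \ref{limit}, the sequence $(X^q)$ is tight. Each limit point $X$ is a weak solution with drift $b$, and it satisfies (K$_\theta$) for $0<\theta\le\theta_0$.

The density $m_q$ is invariant for the projection to $\mathbb T^d$ of the equation with drift $b^q$, and $m_q\to m$ uniformly. Hence the projection of $X_t$ has density $m$, relative to normalized Lebesgue measure, for every $t$.

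{\bf(Step 3) The solution of Theorem \ref{main} is different.} Call it $X'$. By Theorem \ref{stab}, it is the limit in law of the solutions with drifts $B_q$. These drifts are smooth and divergence-free, so the projected densities $\rho^q_t$ satisfy
$$\frac12\frac{\dd}{\dd t}\|\rho^q_t-1\|^2_{L^2(\mathbb T^d)}=\langle\cL\rho^q_t,\rho^q_t\rangle\le-c\|\rho^q_t-1\|^2_{L^2(\mathbb T^d)},$$
with $c>0$ depending only on $\nu$. In the limit, the projected density of $X'_t$ satisfies
$$\|\rho_t-1\|_2\le e^{-ct}\|m-1\|_2<\|m-1\|_2,\qquad t>0.$$
Thus $X_t$ and $X'_t$ have different laws for every $t>0$. This proves (ii). It applies to every limit point of $(X^q)$, which proves (iii).\qed

\appendix
\section{Proof of Lemma \ref{jump}}

{\bf(Step 1) Proof of \eqref{adj} and \eqref{block}.} We have $\det\nabla\Lambda_z=1+\dv(\sigma z)+O(|z|^2)$. A change of variables and an integration by parts give
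\begin{equation}\label{id}
\begin{split}
\int v\,\delta_zu={}&\int u\,\big[v\circ\Lambda_z^{-1}-v+\sigma z\cdot\nabla v\big]+\int v\,(u-u\circ\Lambda_z)\dv(\sigma z)\\
&+O(|z|^2)\int|v|\,|u\circ\Lambda_z|.
\end{split}
\end{equation}
The maps $\Lambda_{sz}$, $0\le s\le1$, are uniformly bi-Lipschitz. So for $p=1,2$,
$$\|u_j\circ\Lambda_z-u_j\|_p\lesssim(1\wedge2^j|z|)\|u_j\|_p.$$
Taking $v=1$ and $u=g$ in \eqref{id}, we get $|\int\delta_zg|\lesssim|z|^{1+\kappa}\|g\|_{\bB^\kappa_{1,1}}$. Since $1+\kappa>\alpha$, this proves \eqref{adj}.

Put $D_j(z)=(2^j|z|)\wedge(2^j|z|)^2$, so that $\int D_j\,\dd\nu\lesssim2^{\alpha j}$. By Taylor's formula, $\|\delta_zu_j\|_2\lesssim D_j(z)\|u_j\|_2$. This proves \eqref{block} for $j\le k$.

For $j>k$ we use \eqref{id} with $u_j$ and $v_k$. After composition with $\Lambda_z$, the bracket becomes
$$-\delta_zv_k+(\sigma z\cdot\nabla v_k)\circ\Lambda_z-\sigma z\cdot\nabla v_k.$$
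Its $L^2$ norm is $\lesssim D_k(z)\|v_k\|_2$. The other two terms of \eqref{id} are $\lesssim|z|(1\wedge2^j|z|)\|u_j\|_2\|v_k\|_2$. Since $\int|z|(1\wedge2^j|z|)\,\nu(\dd z)\lesssim2^{\beta_0j}$, estimate \eqref{block} follows.

{\bf(Step 2) Proof of \eqref{coer}.} Let $\Lambda,\Lambda'$ be maps such that $\Lambda-\mathrm{id}$ and $\Lambda'-\mathrm{id}$ are $\frac12$-Lipschitz, and suppose that $|\Lambda-\Lambda'|\le t$ on a set $U$. Then
\begin{equation}\label{comp}
\|u\circ\Lambda-u\circ\Lambda'\|_{L^2(U)}^2\lesssim\int(1\wedge t|\xi|)^2|\hat u(\xi)|^2\dd\xi.
\end{equation}
To see this, split $u$ at frequency $1/t$. For the high part, change variables. For the low part, integrate the gradient along the convex combinations of $\Lambda$ and $\Lambda'$, which are uniformly bi-Lipschitz. We also have
\begin{equation}\label{hom}
\int(1\wedge t|z||\xi|)^2\nu(\dd z)=c\,t^\alpha|\xi|^\alpha.
\end{equation}
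The upper bound in \eqref{coer} follows by taking $\Lambda=\Lambda_z$ and $\Lambda'=\mathrm{id}$.

For the lower bound, let $\eps\le r_0$. Choose smooth functions $\chi_i$, supported in balls $B(x_i,\eps)$, with
$$\sum_i\chi_i^2=1,\qquad\sum_i|\chi_i(x)-\chi_i(y)|^2\le c_\eps(1\wedge|x-y|^2).$$
Put $u^i=\chi_iu$. Expanding the differences in $\Gamma$ and in the Gagliardo seminorm gives
\begin{equation}\label{ims}
\sum_i\|\Gamma(u^i)\|_1\le2\|\Gamma(u)\|_1+c_\eps\|u\|_2^2,\qquad\|u\|^2_{\dot H^a}\le2\sum_i\|u^i\|^2_{\dot H^a}+c_\eps\|u\|_2^2.
\end{equation}
By Plancherel's theorem, {\bf(ND)} and the ellipticity of $\sigma$,
$$\int_{|z|\le\eps}\|u^i(\cdot+\sigma(x_i)z)-u^i\|_2^2\,\nu(\dd z)\ge c^{-1}\|u^i\|^2_{\dot H^a}-c_\eps\|u^i\|_2^2.$$
For $|z|\le\eps$, the function $u^i\circ\Lambda_z-u^i(\cdot+\sigma(x_i)z)$ is supported in $B(x_i,(1+c_0)\eps)$. On that ball the two maps differ by at most $c\eps|z|$. So \eqref{comp} and \eqref{hom} give
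$$\|\Gamma(u^i)\|_1\ge\big(\tfrac12c^{-1}-c\eps^\alpha\big)\|u^i\|^2_{\dot H^a}-c_\eps\|u^i\|_2^2,$$
with $c$ independent of $\eps$. Fix $\eps$ small, sum over $i$, and use \eqref{ims}.\qed

\end{document}
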